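# A Logarithmic Term in the Large Grain Size Dependence of Resistance of Polycrystalline Films

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The resistivity of a polycrystal with thin resistive grain boundaries is derived through second order in the inverse grain size $1/a$. The grains may be polyhedra of any shape, arranged periodically or at random, and the boundaries may have unequal resistances. The series law of Volger's model gives the term in $1/a$. We prove that the next term is a negative multiple of $(\ln a)/a^2$, fixed by the imbalance of the boundaries along their junctions. The term in $1/a^2$ is also determined. The logarithmic coefficient is obtained in closed form for Poisson–Voronoi films, both columnar and three-dimensional.

## 1. Introduction

Grain boundaries control the resistance of many polycrystalline films. Their effect is usually estimated with Volger's model [1], also called the brick-layer model, in which equal cubic grains and their boundaries are added in series. Arun, Tyagi and Vedeshwar [2] applied it to grain growth. They obtained the normalized resistance $(1+kx)/(1+x)^2$, where $x$ is the ratio of gap width to grain size and $k$ is the ratio of gap resistivity to grain resistivity. For thin gaps this is $1+\varepsilon$, with $\varepsilon=kx$. The same law is used for heat conduction [3]. As noted in [2], the statistical nature of real grain structures is the obstacle to an exact theory.

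Departures from the series law have been studied numerically [4,5]. Variational bounds are known for resistive interfaces [6,7], and so is the existence of an effective conductivity for random polycrystals [8]. Expansions in powers of a small interface resistance have been proved for smooth interfaces [9], which have no junctions. For networks of wires, the analogue of the series law is known to be exact just when the junctions are balanced [10,11]. To our knowledge, the error of the series law at large grain size has not been determined for a polycrystal.

We determine it here. The resistivity is proportional to

$$1+M\varepsilon-\frac{T}{2\pi}\,\varepsilon^2\ln\frac1\varepsilon-C_2\,\varepsilon^2+o(\varepsilon^2),$$

with $M$, $T$ and $C_2$ given by the grain structure. The reason is that an unbalanced junction acts as a line vortex of the current. The division of a vortex energy into a logarithm, an interaction energy and a core energy is borrowed from Ginzburg–Landau theory [12]. Related corner effects are known for Robin boundary conditions [13] and for grain boundary sliding [14].

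## 2. The Model

The grain boundaries form a locally finite pattern of *walls* $f$ in space. Each wall is a bounded convex plane polygon, and two walls meet only in a common side or corner. The sides are called *edges*. Each wall has a weight $w_f\in[w_0,1]$, where $w_0>0$. The weighted pattern is stationary and ergodic. This includes periodic patterns, given a uniform random shift. Films of finite thickness are reduced to this setting in section 4.

We write $\langle\cdot\rangle$, $\langle\cdot\rangle_S$ and $\langle\cdot\rangle_E$ for mean integrals, per unit volume, over space, walls and edges. For a point $y$ on an edge $e$, let $r(y)$ be its distance from the other edges and from the walls not containing $e$, capped at 1. We assume:

**(A)** The total number $N$ of sides of the walls meeting a unit cube has finite moments of all orders.

**(B)** $\langle\ln^2 r\rangle_E<\infty$.

Every periodic pattern satisfies both conditions.

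The material is this pattern magnified by the grain size $a$. The grains have resistivity $\rho_g$. The voltage across a wall is $\beta w_f$ times the normal current density. We work on the unmagnified pattern, where the only parameter is

$$\varepsilon=\frac{\beta}{\rho_g a}.\tag{1}$$

An admissible current is a stationary field $j$, with normal component $j_n$ on the walls, such that $\langle|j|^2\rangle+\langle j_n^2\rangle_S<\infty$ and

$$\int j\cdot\nabla u+\int_{\rm walls}[u]\,j_n=0.\tag{2}$$

Here $u$ is any compactly supported function with bounded gradient off the walls, $\nabla u$ is that gradient, and $[u]$ is the jump. Equation (2) expresses conservation of charge. By Thomson's principle, the resistivity along a unit vector $J$ is

$$\frac{\rho}{\rho_g}=\inf_{\langle j\rangle=J}\left\{\langle|j|^2\rangle+\varepsilon\langle wj_n^2\rangle_S\right\}.$$

Substituting $j=J-\varepsilon v$ gives

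$$\frac{\rho}{\rho_g}=1+M\varepsilon-\varepsilon^2\Phi(\varepsilon),\qquad M=\langle wJ_n^2\rangle_S,\tag{3}$$

where $\Phi$ is the supremum, over admissible $v$ of zero mean, of

$$F(v)=2\langle wJ_nv_n\rangle_S-\langle|v|^2\rangle-\varepsilon\langle wv_n^2\rangle_S.\tag{4}$$

The first two terms of (3) are the series law. The function $\Phi$ is non-negative and non-increasing in $\varepsilon$.

Give each edge a unit tangent $\tau$. For a wall $f$ containing $e$, let $t_f$ be the unit vector perpendicular to $e$ that points into $f$, and put $n_{f,e}=\tau\times t_f$. Define

$$b_e=\sum_{f\supset e}w_f\,n_{f,e},\qquad q_e=b_e\cdot J,\qquad w_e=\sum_{f\supset e}w_f,\qquad T=\langle q^2\rangle_E.\tag{5}$$

Thus $b_e=0$ when the walls at $e$, regarded as tensions $w_f$, are in equilibrium. The source in (4) is the measure $m=\sum_f w_fJ_n\,n\,\delta_f$. By Stokes' theorem its curl is the system of line vortices

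$$\omega=\operatorname{curl}m=\sum_e q_e\,\tau\,\delta_e.$$

## 3. Variation of $\Phi$ with grain size

We first define the energy of these vortices and the energy of their cores. We then estimate $\Phi$ from both sides.

Let $p_t=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, and let $\bar p_t$ be the corresponding kernel in the plane. If $d$ is the distance from $x$ to a segment $e$ or to a plane piece $S$, Gaussian integration gives

$$\int_e|\nabla^ip_t(x-y)|\,dy\le Ct^{-1-i/2}e^{-d^2/16t}\quad(i=0,1),\qquad\int_Sp_t(x-y)\,dy\le Ct^{-1/2}e^{-d^2/16t}.\tag{6}$$

Below, $X$ denotes any quantity bounded by a constant times a power of $\sum_{z\in\mathbb Z^3}e^{-c|z|^2}(1+N_z)$. Here $N_z$ is the count in (A) for the cube displaced by $z$ from the point considered. The constants never depend on $\varepsilon$ or $t$. By (A), $X$ has finite means over space, walls and edges. It is the dominating function in the limits that follow.

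### Energy of the edges

Let $\Pi$ be the orthogonal projection onto stationary divergence-free fields of zero mean. Let $\nu$ be the spectral measure of the transverse part of $m$ on $k\ne0$. Put

$$I(t)=\langle\omega\cdot p_t*\omega\rangle=\int|k|^2e^{-t|k|^2}d\nu,\qquad H(s)=\int_s^\infty I\,dt=\int e^{-s|k|^2}d\nu.$$

Then $H(s)=\langle|\Pi\,p_{s/2}*m|^2\rangle$ is finite, and it tends to zero as $s\to\infty$.

Take $y\in e$. The whole line through $e$ would contribute $q_e/4\pi t$ to $\tau\cdot p_t*\omega(y)$. The missing part of that line and all other edges are at distance at least $r(y)$. So for $t\le1$ they change this value by at most $Xt^{-1}e^{-r^2/32t}$, whose integral over $0<t<1$ is at most $X(1+|\ln r|)$.

By (B) and the Cauchy–Schwarz inequality, $I(t)-T/4\pi t$ is therefore integrable on $(0,1)$. Hence there is a finite number $W$ such that

$$H(s)=T\left(\frac1{4\pi}\ln\frac1s-c_0\right)+W+o(1)\quad(s\to0),\qquad c_0=\frac{\ln4-\gamma_E}{4\pi},\tag{7}$$

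where $\gamma_E$ is Euler's constant. The normalization is chosen to match the identity

$$\int_0^\Lambda\bar p_t(z)\,dt=\frac{\ln\Lambda}{4\pi}+c_0-\frac{\ln|z|}{2\pi}+O(|z|^2/\Lambda).\tag{8}$$

We use (B) only in this step, and only on edges with $q_e\ne0$.

### The core of a junction

In a plane perpendicular to $e$, the walls at $e$ appear as rays, with arclength $s$. A *profile* is a family $\gamma=(\gamma_f)$ of compactly supported Lipschitz functions on these rays. Its *charge* is $\sum_f\gamma_f(0)$. This is the total mass of the measure $\mu_\gamma$ that equals $-\gamma_f'\,ds$ on ray $f$. Define

$$\mathcal K(\gamma)=-\frac1{2\pi}\iint\ln|z-z'|\,d\mu_\gamma\,d\mu_\gamma+\sum_f\frac1{w_f}\int_0^\infty\gamma_f^2\,ds,\tag{9}$$

and let $\kappa_e$ be the infimum of $\mathcal K$ at charge 1. A neutral measure has non-negative logarithmic energy. So $\mathcal K$ is strictly convex at fixed charge, and its infimum at charge $q$ is $q^2\kappa_e$.

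Whatever the angles between the walls,

$$2\pi\kappa_e=\ln\frac{2\pi}{w_e}+\theta_e,\qquad0\le\theta_e\le\tfrac12.\tag{10}$$

For the lower bound, put $\Gamma=\sum_f\gamma_f$. Averaging $\mu_\gamma$ over rotations lowers its energy, and $\sum_f\gamma_f^2/w_f\ge\Gamma^2/w_e$. Minimizing over $\Gamma$ at each $s$ then gives

$$\mathcal K\ge\int_0^\infty\left[\frac{(1-\Gamma)^2-1_{s>1}}{2\pi s}+\frac{\Gamma^2}{w_e}\right]ds\ge\int_0^\infty\left[\frac1{2\pi s+w_e}-\frac{1_{s>1}}{2\pi s}\right]ds=\frac1{2\pi}\ln\frac{2\pi}{w_e}.$$

For the upper bound, take $\gamma_f=(w_f/w_e)\,\ell/(\ell+s)$ with $\ell=w_e/2\pi$, cut off at large $s$. The second term of (9) tends to $1/2\pi$. Using $|z-z'|\ge|s-s'|$ and substituting $s=\ell u/(1-u)$ bounds the first term by $-(\ln\ell+\frac12)/2\pi$. This proves (10).

We also need a dual expression for $\kappa_e$. Let $G=-(2\pi)^{-1}\ln|\cdot|*\bar p_1$, and let $G'$ be its radial derivative. Direct integration gives

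$$c_1:=2G(0)-\int G\bar p_1=\frac{\ln2}{4\pi}-c_0.$$

Consider functions $\phi$ in the plane with $\nabla\phi\in L^2$, whose restrictions $\phi_f$ to the rays have $\phi_f'\in L^2$ and a common value $\phi(0)$. Put

$$\mathcal P(\phi)=2\Big(\phi(0)-\int\bar p_1\phi\Big)-\int|\nabla\phi|^2-\sum_fw_f\int_0^\infty(G'+\phi_f')^2ds.$$

We claim that

$$\kappa_e=c_1+\sup\{\mathcal P(\phi):\phi\text{ has compact support}\}.\tag{11}$$

To see this, use the Hilbert norm $\|(\xi,\chi)\|^2=\|\xi\|_{\dot H^{-1}}^2+\sum_f w_f^{-1}\int\chi_f^2$. At charge 1, integration by parts gives $\int G\,d\mu_\gamma=G(0)+\sum_f\int\gamma_fG'$. Therefore

$$\mathcal K(\gamma)=c_1-w_e\int G'^2+\big\|(\mu_\gamma-\bar p_1,\ \gamma+wG')\big\|^2.$$

The pairs in the last term form an affine set. Let $(\xi,\chi)$ be the point of its closure nearest to the origin, let $D$ be its norm, and write $\xi=-\Delta\phi$. This point is orthogonal to $(\mu_\eta,\eta)$ for every profile $\eta$ of zero charge. It follows that $\phi_f'=-\chi_f/w_f$ and that all the $\phi_f(0)$ coincide.

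Now pair $(\xi,\chi)$ with any point of the affine set, and then with itself:

$$D^2=\phi(0)-\int\bar p_1\phi-\sum_fw_f\int\phi_f'G'=\int|\nabla\phi|^2+\sum_fw_f\int\phi_f'^2.$$

Hence $c_1+\mathcal P(\phi)=\kappa_e$. The same pairing, applied to any other function of the class, shows that $\mathcal P$ is continuous in the energy norm and is maximized by $\phi$.

Finally, truncate $\phi$ at large heights and multiply it by a cutoff that falls linearly in $\ln|z|$ between radii $R$ and $R^2$. The gradient of this cutoff tends to zero in $L^2$, both in the plane and on the rays. So $\phi$ is approximated by functions of compact support, and (11) follows.

### Upper estimate of $\Phi$

Fix $R,\Lambda\ge1$, and put $\zeta=\min\{1,(Rr-1)_+\}$ on the edges. For small $\varepsilon$, the tubes of radius $R\varepsilon$ about the parts of the edges where $\zeta>0$ are disjoint. Each tube meets only the walls containing its own edge.

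At each edge, the profile $\gamma^0_f=w_f(J\cdot n_{f,e})(1-s)_+$ has charge $q_e$. Let $\eta$ minimize $\mathcal K(\gamma^0+\eta)$ among profiles of zero charge with support in $[0,R]$ and Lipschitz constant at most $R$. The minimizer exists by compactness and is unique, so the choice is stationary.

Define functions $g$ and $h=wJ_n-g$ on each wall by

$$g\,n=w_fJ_n\left(1-\frac{\operatorname{dist}(x,\partial f)}{\varepsilon}\right)_+n+\sum_{e\subset f}\zeta(y)\,\eta_f(s/\varepsilon)\,n_{f,e},$$

where $y$ is the foot of $x$ on $e$ and $s=|x-y|$. Near a point $y$, the function $g$ has the rescaled profile $\gamma=\gamma^0+\zeta(y)\eta$, of charge $q_e$.

Consequently $\omega_h=\operatorname{curl}(hn\,\delta_{\rm walls})$ has no part concentrated on the edges. It is a sum of surface densities, each at most $C/\varepsilon$, on strips of width $R\varepsilon$ along the edges. Its mass in a unit cube is at most $X$. Put $I_h(t)=\langle\omega_h\cdot p_t*\omega_h\rangle$.

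There is a stationary potential $u$ with jumps $h$ and with $\langle u^2+|\nabla u|^2\rangle<\infty$. It is built from two kinds of terms.

- For each wall take $\frac12\operatorname{sign}(x_\perp)(1-|x_\perp|)_+\,h^0(x_\parallel)$. Here $x_\perp,x_\parallel$ are coordinates normal and parallel to the wall, and $h^0$ is $h$ without its $\eta$ terms, extended by zero.
- For each edge take $\zeta\sum_f\eta_f(|z|/\varepsilon)\,\alpha_f(z)/2\pi$. Here $z$ is the transverse position and $\alpha_f\in(0,2\pi)$ is its angle from ray $f$. The gradient is bounded because $\sum_f\eta_f(0)=0$.

Apply (2) to $u$ times a test function and take the mean. This gives $\langle hv_n\rangle_S=-\langle v\cdot\nabla u\rangle$. Since $\operatorname{curl}\nabla u=-\omega_h$, completing two squares in (4) yields

$$\Phi\le\langle|\Pi\nabla u|^2\rangle+\frac1\varepsilon\Big\langle\frac{g^2}w\Big\rangle_S=\int_0^\infty I_h\,dt+\frac1\varepsilon\Big\langle\frac{g^2}w\Big\rangle_S.\tag{12}$$

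By dominated convergence, the last term tends to $\langle\sum_f w_f^{-1}\int\gamma_f^2\rangle_E$. We divide the integral into three ranges.

(i) For $t\ge1$, we have $|p_{1/2}*(gn\delta)|\le\varepsilon X$. Hence $\int_1^\infty I_h\,dt\to H(1)$.

(ii) For $\Lambda\varepsilon^2\le t\le1$, equation (6) gives

$$|I-I_h|=\left|\langle(\omega+\omega_h)\cdot\operatorname{curl}p_t*(gn\delta)\rangle\right|\le C_R\,\varepsilon\,t^{-3/2}.$$

Replacing $I_h$ by $I$ in this range costs at most $2C_R/\sqrt\Lambda$, with $C_R$ independent of $\Lambda$.

(iii) In the remaining range, write the time as $\varepsilon^2t$ with $t\le\Lambda$. By (6), $\varepsilon^2|p_{\varepsilon^2t}*\omega_h|\le Xt^{-1/2}$. Magnify by $1/\varepsilon$ about an interior point of an edge. The other edges recede, $\zeta$ becomes constant, and $\omega_h$ tends to a straight vortex with cross-section $\mu_\gamma$. Dominated convergence gives

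$$\int_0^{\Lambda\varepsilon^2}I_h\,dt\to\Big\langle\int_0^\Lambda\iint\bar p_t(z-z')\,d\mu_\gamma\,d\mu_\gamma\,dt\Big\rangle_E.$$

We add these contributions, using (7) for $H(\Lambda\varepsilon^2)$ and (8) for range (iii). The terms in $\ln\Lambda$ and $c_0$ cancel. Letting $\Lambda\to\infty$,

$$\limsup_{\varepsilon\to0}\Big[\Phi-\frac T{2\pi}\ln\frac1\varepsilon\Big]\le W+\langle\mathcal K(\gamma^0+\zeta\eta)\rangle_E.$$

By convexity, the integrand is at most $(1-\zeta)\mathcal K(\gamma^0)+\zeta\mathcal K(\gamma^0+\eta)$. As $R\to\infty$, we have $\zeta\to1$ and $\mathcal K(\gamma^0+\eta)\downarrow q^2\kappa$. These quantities are bounded in magnitude by an $X$ independent of $R$, by (9) and (10). Thus

$$\limsup_{\varepsilon\to0}\Big[\Phi-\frac T{2\pi}\ln\frac1\varepsilon\Big]\le W+\langle q^2\kappa\rangle_E.\tag{13}$$

### Lower estimate of $\Phi$

Keep $R$, $\Lambda$ and $\zeta$. At each edge, let $\phi$ be the unique maximizer of $\mathcal P$ among functions vanishing for $|z|\ge R$. Since $\mathcal P(\phi)\ge\mathcal P(0)$, its energy is at most $X$. We use the trial field $v=v_0+v_1$, where

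$$v_0=\int_{\varepsilon^2}^\Lambda\operatorname{curl}p_t*\omega\,dt,\qquad v_1=\operatorname{curl}A,\qquad A=\sum_e\zeta\,q_e\,\phi(z/\varepsilon)\,\tau.$$

The field $v_0$ is smooth. The field $v_1$ is perpendicular to $\tau$ in each tube. Its component along $n_{f,e}$ on wall $f$ is $-\zeta q_e\phi_f'(s/\varepsilon)/\varepsilon$. It satisfies (2), by integration by parts in each sector, because $\phi$ has a single value at the origin. Both fields have zero mean.

Put $\psi=e^{-\varepsilon^2|k|^2}-e^{-\Lambda|k|^2}$. Then

$$2\langle wJ_nv_{0,n}\rangle_S-\langle|v_0|^2\rangle=\int(2\psi-\psi^2)\,d\nu\ge2H(\varepsilon^2)-H(2\varepsilon^2)-3H(\Lambda).$$

By (7), the right side equals $(T/2\pi)\ln(1/\varepsilon)+c_1T+W-3H(\Lambda)+o(1)$.

The terms involving $v_1$ are

$$\langle wJ_nv_{1,n}\rangle_S=\langle q^2\zeta\phi(0)\rangle_E,\qquad\langle|v_1|^2\rangle=\Big\langle q^2\zeta^2\int|\nabla\phi|^2\Big\rangle_E,$$

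$$\langle v_0\cdot v_1\rangle=\langle A\cdot(p_{\varepsilon^2}-p_\Lambda)*\omega\rangle\to\Big\langle q^2\zeta\int\bar p_1\phi\Big\rangle_E.$$

The last limit is dominated because $\varepsilon^2|p_{\varepsilon^2}*\omega|\le X$.

It remains to find the limit of $\varepsilon\langle wv_n^2\rangle_S$. Let $v_{0,e}$ be the part of $v_0$ due to edge $e$, and let $d_e$ be the distance from $e$. Equation (6) gives

$$|v_{0,e}|\le\frac{C|q_e|\,e^{-cd_e^2}}{d_e+\varepsilon}.$$

Projecting the line through $e$ onto a plane piece $S$ shows that

$$\varepsilon\int_S(d_e+\varepsilon)^{-2}\le2\operatorname{diam}S.$$

Hence $\varepsilon\int|v_0|^2$, taken over the walls in a unit cube, is at most $X$.

On a given wall, these bounds show that $\varepsilon|v_{0,e}|^2$ concentrates on $e$ and leaves no mass at any single point. So edges that are not sides of the wall contribute nothing in the limit. Neither do cross terms between different sides. Along a side, $\varepsilon v_{0,e}(y+\varepsilon z)\to q_e\nabla G(z)\times\tau$, with the bound $C|q_e|/(1+|z|)$. Therefore

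$$\varepsilon\langle wv_n^2\rangle_S\to\Big\langle q^2\sum_fw_f\int(G'+\zeta\phi_f')^2ds\Big\rangle_E.$$

Collecting the terms of (4) and letting $\Lambda\to\infty$,

$$\liminf_{\varepsilon\to0}\Big[\Phi-\frac T{2\pi}\ln\frac1\varepsilon\Big]\ge W+\big\langle q^2\,(c_1+\mathcal P(\zeta\phi))\big\rangle_E.$$

By concavity, $\mathcal P(\zeta\phi)\ge(1-\zeta)\mathcal P(0)+\zeta\mathcal P(\phi)$. By (11), $c_1+\mathcal P(\phi)\uparrow\kappa$ as $R\to\infty$. The lower limit is thus at least $W+\langle q^2\kappa\rangle_E$, which matches (13).

## 4. The Resistivity as a function of grain size

Equations (3) and (10), with the two estimates, give the main result.

**For every pattern satisfying (A) and (B), and every direction $J$, as $a\to\infty$,**

$$\boxed{\ \rho=\rho_g+\frac{M\beta}{a}-\frac{\beta^2}{\rho_ga^2}\left\{\frac1{2\pi}\Big\langle(b_e\cdot J)^2\Big[\ln\frac{2\pi\rho_ga}{\beta w_e}+\theta_e\Big]\Big\rangle_E+W+o(1)\right\}\ }\tag{14}$$

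**Here $W$ is defined by (7). The constant $\theta_e\in[0,\frac12]$, defined by (9) and (10), depends only on the angles and weights at the junction.**

The series law is therefore exact just when $T=0$. In that case $\omega=0$ and $W=0$, so $\Phi$ tends to zero. Being non-negative and non-increasing, it vanishes for all $\varepsilon$. If $T>0$, some $v$ makes the first term of (4) positive, and a small multiple of it gives $\Phi>0$ for any $\varepsilon$. The series law then overestimates the resistivity at every grain size.

**Films.** Consider a film with insulating surfaces, stationary and ergodic in its plane, whose thickness is a fixed multiple of $a$. No wall lies in a surface, and $J$ is in the plane. Reflect the film repeatedly in its surfaces and shift it uniformly at random along the normal. This gives a pattern of the kind in section 2.

By convexity we may restrict to currents with the mirror symmetry, and these do not cross the surfaces. The film and the reflected pattern thus have the same resistivity. At an edge lying in a surface, $\sum w_ft_f$ is in the plane by symmetry, so $b_e$ is normal to the film and $q_e=0$. Hence (14) holds for the film whenever the reflected pattern satisfies (A) and its interior edges satisfy (B). Only interior junctions contribute to $T$.

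**Cubic grains.** For the array of [1,2] with all $w_f=1$, we have $M=1$ and $b_e=0$. The thin-gap formula $1+\varepsilon$ is exact. Now let the weights be independent, with mean $\bar w$ and variance $\sigma^2$, in a film $Z$ grains thick. Take $J$ along an axis. Each interior edge perpendicular to $J$ has mean $q^2$ equal to $2\sigma^2$. Their length per unit volume is $2-1/Z$, so

$$\frac\rho{\rho_g}=1+\bar w\varepsilon-\frac{\sigma^2}\pi\Big(2-\frac1Z\Big)\varepsilon^2\ln\frac1\varepsilon+O(\varepsilon^2).\tag{15}$$

Any scatter in the boundary resistances thus produces the logarithm.

**Staggered rows.** Take one layer of cubes with $w_f=1$, shift alternate rows by half a grain, and let $J$ run along the rows. The junctions have $w_e=3$ and $q_e=\pm1$. They form a checkerboard of charges on the lattice $\frac12\mathbb Z\times\mathbb Z$, so $T=2$.

With $z$ a complex coordinate, their potential is $-(2\pi)^{-1}\ln|\operatorname{sn}\operatorname{dn}/\operatorname{cn}|$, evaluated at $2Kz$. The elliptic modulus is fixed by $K'=2K$, which gives $K\approx1.583$. By (7) and (8), $W$ is the sum, per unit area, of each charge times the regular part of the potential at that charge. Hence $W=-\pi^{-1}\ln2K$, and

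$$\frac\rho{\rho_g}=1+\varepsilon-\frac{\varepsilon^2}\pi\Big[\ln\frac\pi{3K\varepsilon}+\theta+o(1)\Big],\qquad0\le\theta\le\tfrac12.\tag{16}$$

This film has the same grains and the same boundary area as the aligned one, but a lower resistance.

**Random grains.** Let the grains be Poisson–Voronoi cells with $w_f=1$, in dimension $d=3$, or in dimension $d=2$ for a columnar film. Let $a^{-d}$ be the density of nuclei. We use the following facts at unit density [15,16].

- For $d=2$, the boundary length and the number of junctions per unit area both equal 2.
- For $d=3$, the wall area per unit volume is $S_V=4(\pi/6)^{1/3}\Gamma(5/3)$. The edge length per unit volume is $L_V=\frac{16}{15}(3/4)^{1/3}\pi^{5/3}\Gamma(4/3)$.
- A typical junction point, weighted by length when $d=3$, is at a distance $R_1$ from three nuclei, where $R_1^d$ has a gamma distribution. The other nuclei form a Poisson process outside this ball.
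- The angles $A_1,A_2,A_3$ of the triangle of these three nuclei have density proportional to $(\sin A_1\sin A_2\sin A_3)^{d-1}$.

The diameters of the cells meeting a unit cube have a tail decaying faster than exponentially. The count $N$ is bounded by a polynomial in the number of nuclei within a comparable distance, so (A) holds.

If $R_2$ is the distance to the fourth nucleus, the ball of radius $(R_2-R_1)/2$ about the junction point meets only three cells. Since $R_2^d-R_1^d$ is exponential, $r<\delta$ has probability $O(\delta)$, and (B) holds. In a film, $r$ is further limited by the distance to the surfaces, whose logarithm is square integrable.

The three normals in $b_e$ are unit vectors along the sides of the triangle, taken cyclically. Therefore

$$|b_e|^2=3-2(\cos A_1+\cos A_2+\cos A_3).$$

Integrating out the other angles, one angle $A\in(0,\pi)$ has density

$$\frac4{3\pi}\sin A\,[(\pi-A)\cos A+\sin A]\qquad(d=2),$$

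$$\frac8{3\pi^2}\sin^2A\,[(\pi-A)(1+2\cos^2A)+3\sin A\cos A]\qquad(d=3).$$

The mean of $\cos A$ is $4/9$ in the first case and $1024/(225\pi^2)$ in the second. The mean of $|b_e|^2$ is accordingly $1/3$ or $3-2048/(75\pi^2)$. By isotropy, a columnar film has

$$\frac\rho{\rho_g}=1+\varepsilon-\frac{\varepsilon^2}{6\pi}\ln\frac1\varepsilon+O(\varepsilon^2).\tag{17}$$

Three-dimensional grains, in bulk or in a film any fixed number of grains thick, give

$$\frac\rho{\rho_g}=1+\frac{S_V}3\,\varepsilon-\frac{L_V}{6\pi}\Big(3-\frac{2048}{75\pi^2}\Big)\varepsilon^2\ln\frac1\varepsilon+O(\varepsilon^2).\tag{18}$$

The two coefficients in (18) are approximately $0.970$ and $0.0722$.

These results bear on the interpretation of measurements. The boundary resistance inferred from the series law is

$$\frac{a(\rho-\rho_g)}M=\beta\Big[1-\frac T{2\pi M}\,\varepsilon\ln\frac1\varepsilon+O(\varepsilon)\Big].$$

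When $T>0$ it drifts with grain size even though the boundaries are unchanged. The drift is small for random grains with equal boundaries, and it grows with the scatter of their resistances. Moreover, Thomson's principle shows that $\rho$ cannot increase with $a$ at fixed pattern and fixed $\beta$. A rise of resistance during growth, as discussed in [2], therefore requires a change in the pattern or in the boundaries.

The model assumes thin, flat, ohmic boundaries and isotropic grains. It also requires the length $\beta/\rho_g$ to exceed the mean free path, so it does not replace kinetic theories of fine-grained metals [17]. We have not evaluated $W$ in closed form for random grains, and no comparison with experiment is made here.
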